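\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{{\bf D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\limdn}{\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ }

\title{Three-point Aldous criteria for Skorokhod's topologies: removing the past supremum and the compact containment hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

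\begin{abstract}
Szymanski and Wunderlich recently characterised $M_1$ tightness of $\R^d$-valued processes by a condition at stopping times. Their criterion contains suprema along the path: over a window preceding the stopping time, near the endpoints, and over the whole time interval through compact containment. We remove all of them. Given tight marginals and a two-point endpoint condition, $M_1$ tightness is equivalent to an estimate on the values at three times $\tau-\delta$, $\tau$, $\sigma$, where $\tau\le\sigma\le\tau+\delta$ are stopping times and $\delta$ is deterministic. A second characterisation has a deterministic forward lag, and a third uses deterministic times only. They hold in every separable Banach space and every separable Hadamard space. The criterion fails if both lags are deterministic. We show that the resulting condition, at the times $\tau-\delta,\tau,\tau+\delta$, is instead exactly what upgrades finite-dimensional convergence to $M_2$ convergence. The same theorems cover $J_1$ and $J_2$. As applications, we characterise $M_1$ tightness of additive functionals of Markov processes, and we prove that the four modes of weak convergence coincide for local martingales under localised uniform integrability.

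\medskip
\noindent\textbf{Keywords:} Skorokhod topologies; tightness; Aldous' criterion; compact containment; Banach-valued processes; local martingales

\smallskip
\noindent\textbf{MSC2020:} Primary 60F17; Secondary 60B10, 60B12, 60G40, 60G44
\end{abstract}

\section{Introduction}

Skorokhod \cite{Sko} defined four topologies on c\`adl\`ag paths, which differ in how a jump may be approximated. The $J_1$ topology asks for a single nearby jump. The $M_1$ topology allows any monotone passage along the segment joining the two ends of the jump. The topologies $J_2$ and $M_2$ also allow the approximating paths to move back and forth. The finite-dimensional theory is presented in \cite{Whitt}. The $M_1$ topology has been developed for Banach spaces by Pavlyukevich and Riedle \cite{PR}, for duals of nuclear spaces by Ledger \cite{Ledger}, and for metric spaces with an abstract notion of segment by Freeman and Swart \cite{FS}.

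For $J_1$, tightness is usually proved by local criteria, such as those of Kurtz \cite{Kurtz}, \cite[Thm.~3.8.6]{EK}, Aldous \cite{Aldous}, and Jacod, M\'emin and M\'etivier \cite{JMM}. Aldous' criterion is convenient because it needs no maximal inequality. One checks tightness of the marginals and an estimate on the two values $X^n_\tau$ and $X^n_{\tau+\delta}$.

For $M_1$, the basic quantity is the distance of a point from a segment,
\[
H(x,y,z):=\dist\bigl(y,[x,z]\bigr),
\]
and the classical criterion controls the modulus
\[
w(x,\delta):=\sup_{s\le t\le u\le s+\delta}H\bigl(x(s),x(t),x(u)\bigr).
\]
Avram and Taqqu \cite{AT} gave a sufficient condition of Kolmogorov type. The first stopping-time characterisation is due to Szymanski and Wunderlich \cite[Thm.~2.2]{SW}. They show that real-valued processes $X^n$ on $[0,T]$ are $M_1$ tight if and only if $\sup_t|X^n_t|$ is tight, the oscillations near $0$ and $T$ are asymptotically small, and, for all $\eps>0$,
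\begin{equation}\label{eq:SW}
\limdn\sup_{\tau\le\sigma\le\tau+\delta}\Pro^n\Bigl(\sup_{\tau-\delta\le s\le\tau}H(X^n_s,X^n_\tau,X^n_\sigma)>\eps\Bigr)=0,
\end{equation}
where $\tau,\sigma$ are stopping times. They pass to $\R^d$ by projecting on a finite net of the unit sphere. Each of their three hypotheses involves a supremum along the path, and the projection argument is confined to finite dimensions.

\medskip
\noindent\textbf{Contribution of this paper.}
Theorem~\ref{thm:main} characterises $M_1$ tightness by conditions that each involve at most three values of the process. It strengthens the result of \cite{SW} in three ways.
\begin{enumerate}[(1)]
\item In \eqref{eq:SW} it is enough to take $s=\tau-\delta$. Alternatively, it is enough to take $\sigma=\tau+\delta$ and to replace the supremum over $s$ by the left limit at one earlier stopping time.
\item Compact containment becomes a conclusion. We assume only tight marginals at a dense set of times, and the endpoint condition loses its supremum as well.
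\item The state space may be infinite-dimensional or nonlinear.
\end{enumerate}
The two reductions in (1) cannot be combined (Proposition~\ref{prop:sharp}). The condition obtained by combining them characterises convergence in $M_2$, and its analogue for two-point segments characterises convergence in $J_2$ (Theorem~\ref{thm:M2}). We know of no earlier stopping-time characterisation for these two topologies. Section~\ref{sec:app} applies the results to Markov-driven processes and to local martingales.

Several ideas in the proofs are borrowed. The counting of short blocks and the averaging over a deterministic lag go back to Aldous \cite{Aldous}. The use of an oscillation grid with two time scales to control $w$ is taken from \cite{SW}, and the geometric framework is from \cite{FS}. What we add is a four-point inequality for $H$, which makes averaging possible, and the arguments that produce compact containment and $M_2$ convergence.

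\section{Main results}

Let $(E,d)$ be a complete separable metric space. Suppose that a compact set $[x,z]\subseteq E$, called a segment, is given for all $x,z\in E$, and that
\begin{itemize}
\item[(G1)] $x\in[x,z]=[z,x]$;
\item[(G2)] if $y\in[x,z]$, then $[x,y]\cup[y,z]=[x,z]$ and $[x,y]\cap[y,z]=\{y\}$;
\item[(G3)] the Hausdorff distance between $[x,z]$ and $[x',z]$ is at most $d(x,x')$.
\end{itemize}
Conditions (G1) and (G2) define a betweenness in the sense of \cite{FS}, and (G3) implies that it is proper in their sense. Examples are line segments in a separable Banach space, geodesics in a separable Hadamard space, and the \emph{trivial segments} $[x,z]=\{x,z\}$ in any $E$. We define $H$ and $w$ as in the introduction.

Fix $T>0$, and let $\D$ be the space of c\`adl\`ag paths $x:[0,T]\to E$ that are continuous at $T$. Every path is extended to $\R$ by $x(t):=x(0)$ for $t<0$ and $x(t):=x(T)$ for $t>T$. Its completed graph is the compact set
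\[
\Gamma_x:=\{(t,y):0\le t\le T,\ y\in\Gamma_x(t)\},\qquad \Gamma_x(t):=[x(t-),x(t)],
\]
in $[0,T]\times E$ with the maximum metric. The $M_2$ topology is induced by the Hausdorff distance between completed graphs. The stronger $M_1$ topology is obtained by matching the two graphs in an order-preserving way; see \cite[Thm.~1.9]{FS}. For line segments these are the usual strong $M_2$ and $M_1$ topologies. For trivial segments they are $J_2$ and $J_1$.

The $J_1$ topology on $\D$ is Polish, its Borel sets are generated by the coordinates, and it is stronger than the others \cite[Lem.~1.10]{FS}. Every weaker metrisable topology is therefore separable and, by the Lusin--Souslin theorem, has the same Borel sets.

For $n\ge1$, let $X^n$ be an adapted process with paths in $\D$, defined on a probability space $(\Omega^n,\F^n,\Pro^n)$ with a right-continuous filtration $(\F^n_t)_{0\le t\le T}$. The letters $\rho,\tau,\sigma$ denote stopping times of this filtration with values in $[0,T]$. We use the following form of the compactness criterion \cite[Thm.~1.13]{FS}; for $E=\R^d$ see \cite[Thm.~12.12.3]{Whitt}. As usual, upper limits in $n$ suffice because each single law is tight.

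\begin{theorem}[Classical criterion]\label{thm:classical}
The sequence $(X^n)$ is tight on $(\D,M_1)$ if and only if, for all $\eps,\eta>0$,
\begin{enumerate}[(i)]
\item there is a compact $K\subseteq E$ with $\limsup_n\Pro^n(X^n_t\notin K\text{ for some }t)\le\eta$;
\item $\lim_{\delta\downarrow0}\limsup_n\Pro^n\bigl(\sup_{0\le t\le\delta}d(X^n_0,X^n_t)\vee d(X^n_{T-t},X^n_T)>\eps\bigr)=0$;
\item $\lim_{\delta\downarrow0}\limsup_n\Pro^n(w(X^n,\delta)>\eps)=0$.
\end{enumerate}
\end{theorem}

We replace (i) and (ii) by two conditions on the one- and two-dimensional distributions.
\begin{itemize}
\item[(C1)] The sequence $(X^n_t)_{n\ge1}$ is tight for each $t$ in a dense set $Q\subseteq[0,T]$ containing $0$ and $T$.
\item[(C2)] For all $\eps>0$, $\ \lim_{\delta\downarrow0}\limsup_n\Pro^n\bigl(d(X^n_0,X^n_\delta)\vee d(X^n_{T-\delta},X^n_T)>\eps\bigr)=0$.
\end{itemize}

\begin{theorem}[Three-point characterisation of $M_1$ tightness]\label{thm:main}
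The following are equivalent.
\begin{enumerate}[(a)]
\item The sequence $(X^n)$ is tight on $(\D,M_1)$.
\item Conditions {\rm(C1)} and {\rm(C2)} hold and, for all $\eps>0$,
\begin{equation}\tag{B}\label{B}
\limdn\sup_{\tau\le\sigma\le\tau+\delta}\Pro^n\bigl(H(X^n_{\tau-\delta},X^n_\tau,X^n_\sigma)>\eps\bigr)=0.
\end{equation}
\item Conditions {\rm(C1)} and {\rm(C2)} hold and, for all $\eps>0$,
\begin{equation}\tag{F}\label{F}
\limdn\sup_{\rho\le\tau<\rho+\delta}\Pro^n\bigl(H(X^n_{\rho-},X^n_\tau,X^n_{\tau+\delta})>\eps\bigr)=0.
\end{equation}
\end{enumerate}
\end{theorem}

For each $n$ and $\delta$, the suprema in \eqref{B} and \eqref{F} are at most the one in \eqref{eq:SW}. Thus Theorem~\ref{thm:main} contains the sufficiency part of \cite[Thm.~2.2]{SW}, which is the nontrivial part. The forward condition \eqref{F} also lets us dispense with stopping times. Put $I:=\{kT2^{-m}:m\ge0,\ 0\le k\le2^m\}$ and
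\[
\Lambda^n_{\delta,\eps}:=\sup_{s,t\in I,\ t-\delta\le s\le t}\Pro^n\bigl(H(X^n_s,X^n_t,X^n_{t+\delta})>\eps\,\big|\,\F^n_t\bigr).
\]

\begin{cor}[Deterministic times]\label{cor:det}
The sequence $(X^n)$ is tight on $(\D,M_1)$ if and only if {\rm(C1)} and {\rm(C2)} hold and $\lim_{\delta\downarrow0}\limsup_n\E^n[\Lambda^n_{\delta,\eps}]=0$ for all $\eps>0$. Here the filtrations need not be right-continuous.
\end{cor}

For trivial segments, that is for $J_1$, the equivalence of (a) and (c) and Corollary~\ref{cor:det} are variants of Kurtz's criterion \cite[Thm.~3.8.6]{EK}, and we claim no novelty for them in that case.

The next result shows that the two lags cannot both be deterministic, even if they may differ and the middle time is arbitrary. It also shows that the left limit in \eqref{F} is needed.

\begin{prop}[Sharpness]\label{prop:sharp}
Let $E=\R$ with line segments. Each of the following holds for some sequence of $[0,1]$-valued processes that satisfies {\rm(C1)} and {\rm(C2)} and is not $M_1$ tight.
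\begin{enumerate}[(a)]
\item The paths are continuous and, for all $\eps>0$,
\[
\lim_{n\to\infty}\ \sup_{h,h'>0}\Pro^n\Bigl(\sup_tH(X^n_{t-h},X^n_t,X^n_{t+h'})>\eps\Bigr)=0.
\]
\item Condition \eqref{F} holds for all $\eps>0$ with $X^n_\rho$ in place of $X^n_{\rho-}$.
\end{enumerate}
\end{prop}

The condition with two deterministic lags belongs to a different topology.

\begin{theorem}[Three-point characterisation of $M_2$ convergence]\label{thm:M2}
Let $X$ be a process with paths in $\D$. Then $X^n\Rightarrow X$ on $(\D,M_2)$ if and only if the finite-dimensional distributions of $X^n$ converge to those of $X$ along a subset of $[0,T]$ of full Lebesgue measure containing $0$ and $T$, and, for all $\eps>0$,
\begin{equation}\tag{S}\label{S}
\limdn\sup_{\tau}\ \Pro^n\bigl(H(X^n_{\tau-\delta},X^n_\tau,X^n_{\tau+\delta})>\eps\bigr)=0.
\end{equation}
\end{theorem}

For trivial segments $H(x,y,z)=d(x,y)\wedge d(y,z)$, and the theorem characterises $J_2$ convergence. Unlike Theorem~\ref{thm:main}, it presupposes a c\`adl\`ag candidate for the limit.

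\section{Proofs}

We drop the index $n$ from processes, stopping times and probabilities when it is fixed. By right-continuity, the suprema over times that occur below can be restricted to countable sets, and the entrance times that we use are stopping times.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

We first average over the deterministic lag to obtain estimates at three arbitrary stopping times. We then derive compact containment, and finally control $w$ along an oscillation grid. The four lemmas stated here are proved in Section~\ref{sec:lemmas}.

\begin{lem}[Geometry of segments]\label{lem:geo}
\leavevmode
\begin{enumerate}[(a)]
\item $H$ is $1$-Lipschitz in each argument, $H(x,y,z)=H(z,y,x)$, and
\[
d(x,y)-d(x,z)\le H(x,y,z)\le d(x,y)\wedge d(y,z).
\]
\item Let $y\in[x,u]$. If $x'\in[x,y]$ and $u'\in[y,u]$, then $y\in[x',u']$. If $z\in[x,u]$, then $[y,z]\subseteq[x,u]$, and either $y\in[x,z]$ or $z\in[x,y]$.
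\item If $K$ is compact, then so is $\widehat K:=\bigcup_{x,z\in K}[x,z]$.
\item For all $x,y,z,u\in E$,
\begin{equation}\label{eq:four}
H(x,y,z)\le2H(x,y,u)+H(y,z,u).
\end{equation}
\end{enumerate}
\end{lem}

Inequality \eqref{eq:four} takes the place of the triangle inequality in Aldous' argument. It says that a reversal $x,y,z$ can be detected from every later value $u$, either at $y$ or at $z$.

Write $\beta_n(\delta,\eps)$, $\varphi_n(\delta,\eps)$ and $\psi_n(\delta,\eps)$ for the suprema in \eqref{B}, \eqref{F} and \eqref{S}. Put
\[
\beta(\delta,\eps):=\sup_{0<h\le\delta}\ \limsup_{n\to\infty}\beta_n(h,\eps),
\]
and define $\varphi$ and $\psi$ likewise. The three conditions say that $\beta(0+,\eps)$, $\varphi(0+,\eps)$ and $\psi(0+,\eps)$ vanish, respectively. Set also
\[
g_n(\delta,\eps):=\sup_{\rho\le\tau\le\sigma}\Pro^n\bigl(\sigma\le\rho+\delta,\ H(X^n_\rho,X^n_\tau,X^n_\sigma)>\eps\bigr),
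\]
and define $g_n^-$ in the same way with $X^n_{\rho-}$ in place of $X^n_\rho$. Let $g:=\limsup_ng_n$ and $g^-:=\limsup_ng^-_n$.

\begin{lem}[Averaging]\label{lem:avg}
For all $\delta,\eps>0$,
\[
g(\delta,3\eps)\le3\beta(3\delta,\eps)\qquad\text{and}\qquad g(\delta,3\eps)\le g^-(\delta,3\eps)\le3\varphi(3\delta,\eps).
\]
\end{lem}

\begin{lem}[Compact containment]\label{lem:cc}
\leavevmode
\begin{enumerate}[(a)]
\item If {\rm(C1)} holds and $g(0+,\cdot)=0$, then $(X^n_t)_n$ is tight for every $t\in\R$.
\item If $(X^n_t)_n$ is tight for almost every $t\in\R$ and $\psi(0+,\cdot)=0$, then Theorem~\ref{thm:classical}(i) holds.
\item If {\rm(C1)} holds and $g^-(0+,\cdot)=0$, then Theorem~\ref{thm:classical}(i) holds.
\end{enumerate}
\end{lem}

\begin{lem}[Oscillation grid]\label{lem:grid}
Let $a,\theta,\delta>0$, let $K\subseteq E$ be a compact set covered by $M$ sets of diameter at most $a/3$, and put $q:=M\lceil2T/\theta\rceil$. Then
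\begin{multline*}
\Pro^n\bigl(w(X^n,\delta)>5a,\ X^n_t\in K\text{ for all }t\bigr)\\
\le2M^2g_n(\theta,a/2)+q^3\min\bigl\{g^-_n(\delta,a),\ g_n(2\delta,a)+\beta_n(\delta,a)\bigr\}.
\end{multline*}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The values of $H$ in \eqref{B} and \eqref{F} are at most $w(X^n,2\delta)$. Hence (a) implies (b) and (c), by Theorem~\ref{thm:classical}.

Assume (b) or (c). In both cases $g(0+,\cdot)=0$ by Lemma~\ref{lem:avg}. Under (b), the choice $\sigma=(\tau+\delta)\wedge T$ shows that $\psi\le\beta$, so parts (a) and (b) of Lemma~\ref{lem:cc} give Condition (i). Under (c) we have $g^-(0+,\cdot)=0$, and part (c) of that lemma gives (i).

Fix $a,\eta>0$, take $K$ from (i), and choose $M$ as in Lemma~\ref{lem:grid}. The integer $q$ does not depend on $\delta$, and in either case one entry of the minimum vanishes as $n\to\infty$ and then $\delta\downarrow0$. Therefore, for every $\theta>0$,
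\[
\limdn\Pro^n\bigl(w(X^n,\delta)>5a\bigr)\le\eta+2M^2g(\theta,a/2).
\]
Letting $\theta\downarrow0$ and then $\eta\downarrow0$ proves (iii). Finally, Lemma~\ref{lem:geo}(a) gives
\[
\sup_{0\le t\le\delta}d(X^n_0,X^n_t)\le w(X^n,\delta)+d(X^n_0,X^n_\delta),
\]
and the same holds at $T$. So (ii) follows from (iii) and (C2), and Theorem~\ref{thm:classical} applies.
\end{proof}

\subsection{Proof of the lemmas}\label{sec:lemmas}

We use the following counting bound twice. Let $0\le\sigma_0\le\dots\le\sigma_N\le T$ be random times, with $N\ge2T/\theta$. At most $N/2$ of the gaps exceed $\theta$. Hence, for every event $A$,
\begin{equation}\label{eq:count}
\Pro(A)\le2\max_{1\le k\le N}\Pro\bigl(A\cap\{\sigma_k-\sigma_{k-1}\le\theta\}\bigr).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:geo}]
(a) The Lipschitz property, the symmetry and the upper bound follow from (G1) and (G3). By (G2) we have $[x,x]=\{x\}$. Thus $H(x,y,x)=d(x,y)$, which gives the lower bound.

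(b) Let $u'\in[y,u]$. Then $u'\in[x,u]$, so $y$ lies in $[x,u']$ or in $[u',u]$. In the second case $y\in[y,u']\cap[u',u]=\{u'\}$. Hence $y\in[x,u']$ in both cases. The same argument at the other end of $[x,u']$ gives $y\in[x',u']$. If $z\in[x,u]$, then $z\in[x,y]$ or $z\in[y,u]$, and the latter implies $y\in[x,z]$ by what we have just shown. In both cases (G2) gives $[y,z]\subseteq[x,u]$.

(c) Let $y_k\in[x_k,z_k]$ with $x_k,z_k\in K$. Along a subsequence, $x_k\to x$ and $z_k\to z$ in $K$. Then $\dist(y_k,[x,z])\to0$, so $(y_k)$ has a limit point in $[x,z]$.

(d) Choose $y'\in[x,u]$ with $d(y,y')=H(x,y,u)$. By (G3) there is $z'\in[y',u]$ with $d(z,z')\le H(y,z,u)+d(y,y')$. Part (b) gives $y'\in[x,z']$. Hence $H(x,y,z)\le d(y,y')+d(z,z')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
Replacing $\tau$ and $\sigma$ by their minima with $\rho+\delta$, we may assume in the definitions of $g_n$ and $g_n^-$ that $\rho\le\tau\le\sigma\le\rho+\delta$ everywhere.

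By \eqref{eq:four} and symmetry, for every time $u$,
\[
H(X_\rho,X_\tau,X_\sigma)\le2H(X_u,X_\tau,X_\sigma)+H(X_u,X_\rho,X_\tau).
\]
If the left side exceeds $3\eps$, one of the two values of $H$ on the right exceeds $\eps$. Integrating over $u\in(\rho-2\delta,\rho-\delta)$ and taking expectations gives
\begin{align*}
\delta\,\Pro\bigl(H(X_\rho,X_\tau,X_\sigma)>3\eps\bigr)
&\le\int_\delta^{3\delta}\Pro\bigl(H(X_{\tau-h},X_\tau,X_\sigma)>\eps\bigr)\diff h\\
&\quad+\int_\delta^{2\delta}\Pro\bigl(H(X_{\rho-h},X_\rho,X_\tau)>\eps\bigr)\diff h.
\end{align*}
Both integrands are Borel in $h$, and they are at most $\beta_n(h,\eps)$ because $h\ge\delta$. For each $n$, choose a triple that attains $g_n(\delta,3\eps)$ up to $1/n$. The reverse Fatou lemma then gives $g(\delta,3\eps)\le3\beta(3\delta,\eps)$.

Next, put $\rho_m:=(\rho+1/m)\wedge\tau$. If $H(X_\rho,X_\tau,z)>0$ for some $z$, then $\rho<\tau$, and therefore $X_{\rho_m-}\to X_\rho$. By Fatou's lemma, $g_n\le g_n^-$, and
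\begin{equation}\label{eq:noleft}
\Pro\bigl(H(X_\rho,X_\tau,X_{\tau+h})>\eps\bigr)\le\varphi_n(h,\eps)\qquad\text{whenever }\rho\le\tau<\rho+h.
\end{equation}
Now apply \eqref{eq:four} to $X_{\rho-},X_\tau,X_\sigma,X_u$ and integrate over $u\in(\sigma+\delta,\sigma+2\delta)$:
\begin{align*}
\delta\,\Pro\bigl(H(X_{\rho-},X_\tau,X_\sigma)>3\eps\bigr)
&\le\int_\delta^{3\delta}\Pro\bigl(H(X_{\rho-},X_\tau,X_{\tau+h})>\eps\bigr)\diff h\\
&\quad+\int_\delta^{2\delta}\Pro\bigl(H(X_\tau,X_\sigma,X_{\sigma+h})>\eps\bigr)\diff h.
\end{align*}
For $h>\delta$ both integrands are at most $\varphi_n(h,\eps)$, the second by \eqref{eq:noleft}. We conclude as before.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cc}]
Let $J=\{t\}$ in (a), and $J=[0,T]$ in (b) and (c). It suffices to find, for all $\eps,\eta>0$, a compact $K$ such that
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\Pro^n\Bigl(\sup_{s\in J}\dist(X^n_s,K)>\eps\Bigr)\le\eta.
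\end{equation}
Indeed, since each single law is tight, we can then find compact sets $K_k$ for which this probability, with $\eps=1/k$, is at most $\eta2^{-k}$ for \emph{every} $n$. The intersection of the closed $1/k$-neighbourhoods of the $K_k$ is compact, as $E$ is complete. It contains $X^n(J)$ with probability at least $1-\eta$.

(a) We may assume $0<t<T$. Choose $s<t<u$ with $s,u\in Q$ and $u-s\le\delta$. Choose a compact $K$ with $\Pro^n(X^n_s,X^n_u\in K)\ge1-\eta$ for all $n$. Then
\[
\Pro^n\bigl(\dist(X^n_t,\widehat K)>\eps\bigr)\le\eta+g_n(\delta,\eps),
\]
and \eqref{eq:approx} follows because $\delta$ and $\eta$ are arbitrary.

(b) Let $F_m$ consist of the first $m$ points of a dense sequence in $E$, and put
\[
r_m(t):=\sup_n\Pro^n\bigl(\dist(X^n_t,F_m)>\eps\bigr).
\]
These functions are Borel, and $r_m(t)\to0$ whenever $(X^n_t)_n$ is tight. Let
\[
A^n:=\Bigl\{\sup_t\dist(X^n_t,\widehat F_m)>4\eps\Bigr\},\qquad
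\tau:=\inf\{t\ge0:\dist(X^n_t,\widehat F_m)>4\eps\}\wedge T.
\]
On $A^n$ we have $\dist(X_\tau,\widehat F_m)\ge4\eps$. If $X_{\tau-h}$ and $X_{\tau+h}$ are both within $\eps$ of $F_m$, their segment is within $2\eps$ of $\widehat F_m$. On $A^n$ this forces $H(X_{\tau-h},X_\tau,X_{\tau+h})\ge2\eps$. Averaging over $h\in(0,\delta)$ and using the reverse Fatou lemma, we get
\[
\limsup_{n\to\infty}\Pro^n(A^n)\le\psi(\delta,\eps)+\frac1\delta\int_{-\delta}^{T+\delta}r_m(t)\diff t.
\]
Choose first $\delta$ small and then $m$ large.

(c) Fix $\eps,\eta,\theta,\delta>0$ and put $N:=\lceil2T/\theta\rceil$. Let $G\subseteq Q$ be a finite set that contains $0$ and $T$ and has gaps at most $\delta$. Choose a compact $K_0$ such that $\Omega_0:=\{X_t\in K_0\text{ for all }t\in G\}$ has probability at least $1-\eta$ for every $n$. Put $K_1:=\widehat K_0$ and $K_2:=\widehat K_1$. Define $\sigma_0:=0$ and, for $k\ge1$,
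\begin{align*}
\rho_k&:=\inf\{t\ge\sigma_{k-1}:\dist(X_t,K_1)>2\eps\}\wedge T,\\
\sigma_k&:=\min\{t\in G:t\ge\rho_k\},\\
\tau_k&:=\inf\{t\ge\rho_k:\dist(X_t,K_2)>4\eps\}\wedge\sigma_k.
\end{align*}
These are stopping times, and $\sigma_{k-1}\le\rho_k\le\tau_k\le\sigma_k\le\rho_k+\delta$.

On $\Omega_0\cap\{\rho_k<T\}$ we have $\dist(X_{\rho_k},K_1)\ge2\eps$ and $[X_{\sigma_{k-1}},X_{\sigma_k}]\subseteq K_1$. So on this event $\rho_k>\sigma_{k-1}$ and $H(X_{\sigma_{k-1}},X_{\rho_k},X_{\sigma_k})\ge2\eps$. By \eqref{eq:count},
\[
\Pro\bigl(\Omega_0\cap\{\rho_N<T\}\bigr)\le2g_n(\theta,\eps).
\]
On $\Omega_0\cap\{\rho_N=T\}$, suppose that $\dist(X_t,K_2)>4\eps$ for some $t\in[0,T]$. Then $t\ne T$, and $t$ lies in none of the intervals $[\sigma_{k-1},\rho_k)$. Hence $t\in[\rho_k,\sigma_k)$ for some $k\le N$, and $\dist(X_{\tau_k},K_2)\ge4\eps$. Since $\sigma_{k-1}<\rho_k$, we have $\dist(X_{\rho_k-},K_1)\le2\eps$. The segment $[X_{\rho_k-},X_{\sigma_k}]$ is therefore within $2\eps$ of $K_2$, so $H(X_{\rho_k-},X_{\tau_k},X_{\sigma_k})\ge2\eps$. Altogether,
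\[
\limsup_{n\to\infty}\Pro^n\Bigl(\sup_t\dist(X^n_t,K_2)>4\eps\Bigr)\le\eta+2g(\theta,\eps)+Ng^-(\delta,\eps).
\]
The set $K_2$ depends on $\delta$, but $N$ does not. Since $g\le g^-$, choosing $\eta$ and $\theta$ small and then $\delta$ small gives \eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
As in \cite{SW}, let $\tau_0:=0$ and
\[
\tau_{k+1}:=\inf\{t>\tau_k:d(X_t,X_{\tau_k})>a\}\wedge T.
\]
The path stays within $a$ of $X_{\tau_k}$ on $[\tau_k,\tau_{k+1})$, and $d(X_{\tau_k},X_{\tau_{k+1}})\ge a$ if $\tau_{k+1}<T$.

Let $A:=\{\tau_q<T,\ X_t\in K\text{ for all }t\}$ and $1\le l\le q/M$. On $A$, the pigeonhole principle gives indices $(l-1)M\le i<k\le lM$ with $d(X_{\tau_i},X_{\tau_k})\le a/3$. By Lemma~\ref{lem:geo}(a), $H(X_{\tau_i},X_{\tau_{i+1}},X_{\tau_k})\ge2a/3$. There are at most $M^2$ such pairs of indices. Applying \eqref{eq:count} to the times $\tau_{lM}$ gives
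\[
\Pro(A)\le2M^2g_n(\theta,a/2).
\]

Now suppose that $\tau_q=T$ and $H(X_s,X_t,X_u)>5a$, where $s\le t\le u\le s+\delta$ lie in $[0,T]$. Let $i,j,k$ be the largest indices in $\{0,\dots,q\}$ with $\tau_i\le s$, $\tau_j\le t$ and $\tau_k\le u$. Then
\begin{equation}\label{eq:gridH}
H(X_{\tau_i},X_{\tau_j},X_{\tau_k})>2a.
\end{equation}
In particular $i<j<k$, so that
\begin{equation}\label{eq:gridT}
\tau_i\le s<\tau_{i+1}\le\tau_j\le\tau_k\le s+\delta.
\end{equation}
There are at most $q^3$ triples $(i,j,k)$. For a fixed triple, we bound in two ways the probability that \eqref{eq:gridH} holds and \eqref{eq:gridT} holds for some $s$.

First, $d(X_{\tau_{i+1}-},X_{\tau_i})\le a$. Thus $H(X_{\tau_{i+1}-},X_{\tau_j},X_{\tau_k})>a$ and $\tau_k\le\tau_{i+1}+\delta$, which has probability at most $g_n^-(\delta,a)$.

Second, note that $\tau_k\le\tau_j+\delta$. If $\tau_j-\delta\le\tau_i$, then $\tau_k\le\tau_i+2\delta$, and this case has probability at most $g_n(2\delta,a)$. Otherwise $\tau_i<\tau_j-\delta\le s<\tau_{i+1}$, so $d(X_{\tau_j-\delta},X_{\tau_i})\le a$. Then $H(X_{\tau_j-\delta},X_{\tau_j},X_\sigma)>a$ with $\sigma:=\tau_k\wedge(\tau_j+\delta)$, which has probability at most $\beta_n(\delta,a)$.
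\end{proof}

\subsection{Proof of Corollary~\ref{cor:det}}

We have $\Lambda_{\delta,\eps}\le\sup_{t\in I}\Pro(w(X,2\delta)>\eps\mid\F_t)$ almost surely. Doob's $L^2$ inequality gives
\[
\E[\Lambda_{\delta,\eps}]\le2\,\Pro(w(X,2\delta)>\eps)^{1/2},
\]
so the conditions are necessary.

For sufficiency, we verify \eqref{F} for the filtration $(\F_{t+})$, where $\F_{T+}:=\F_T$. Let $\rho\le\tau<\rho+\delta$ be stopping times of that filtration. Let $s_m$ be the largest multiple of $T2^{-m}$ strictly below $\rho$, with $s_m:=0$ if $\rho=0$. Let $t_m$ be the smallest multiple strictly above $\tau$, with $t_m:=T$ if $\tau=T$. Then $\{s_m=s,\ t_m=t\}\in\F_t$. Conditioning on $\F_t$ and summing over $(s,t)$ gives
\[
\Pro\bigl(t_m-s_m\le\delta,\ H(X_{s_m},X_{t_m},X_{t_m+\delta})>\eps\bigr)\le\E[\Lambda_{\delta,\eps}].
\]
As $m\to\infty$, the three values converge to $X_{\rho-}$, $X_\tau$ and $X_{\tau+\delta}$, and $t_m-s_m\to\tau-\rho<\delta$. Fatou's lemma yields $\varphi_n(\delta,\eps)\le\E^n[\Lambda^n_{\delta,\eps}]$. \qed

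\subsection{Proof of Proposition~\ref{prop:sharp}}

In both examples the paths are constant on fixed neighbourhoods of $0$ and $T$, so (C1) and (C2) hold.

(a) Let $f$ interpolate linearly the values $0,1,0,1$ at the points $0,1,2,3$, and let it be constant on each side of $[0,3]$. With $U$ uniform on $[1,2]$, set
\[
L_n:=\tfrac T8e^{-nU},\qquad X^n_t:=f\bigl((t-T/2)/L_n\bigr).
\]
Then $w(X^n,\delta)=1$ as soon as $2L_n\le\delta$, so the sequence is not tight.

Let $0<\eps<1$. If $h\wedge h'\le\eps L_n$, then $H(X^n_{t-h},X^n_t,X^n_{t+h'})\le\eps$ for all $t$, because $f$ is $1$-Lipschitz. If $h\wedge h'\ge3L_n$, this quantity vanishes for all $t$: either the middle value equals one of the outer values, or the outer values are $0$ and $1$. The event in (a) thus forces $h$ or $h'$ to lie in $(\eps L_n,3L_n)$. This has probability at most $2\log(3/\eps)/n$.

(b) Let $U$ be the identity map on $[T/4,T/2]$ with the uniform law. Let $\F_t$ consist of the Borel sets that either contain $\{U>t\}$ or are disjoint from it. This filtration is right-continuous, and
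\[
X^n_t:=\ind_{\{U\le t<U+T/(4n)\}}
\]
is adapted. Again $w(X^n,\delta)=1$ for large $n$.

Every stopping time $\rho$ is constant on $\{\rho<U\}$. Indeed, let $\omega,\omega'$ lie in this set, with $t:=\rho(\omega)\le\rho(\omega')$. Both points belong to $\{U>t\}$, and $\{\rho\le t\}\in\F_t$, so $\rho(\omega')=t$. Now let $\rho\le\tau<\rho+\delta$. If $H(X^n_\rho,X^n_\tau,X^n_{\tau+\delta})>0$, the three values are $0,1,0$, and hence $\rho<U<\rho+\delta$. This has probability at most $4\delta/T$. \qed

\medskip
The second example also shows why projections do not suffice in infinite dimensions. If $(e_n)$ is orthonormal in a Hilbert space, the processes $X^ne_n$ satisfy (C1) and (C2), and each scalar projection tends to zero uniformly. Yet they are not tight.

\subsection{Proof of Theorem~\ref{thm:M2}}

For $x,x'\in\D$, define
\begin{align*}
e(x',x)&:=\sup_{0\le t\le T}\dist\bigl((t,x'(t)),\Gamma_x\bigr),\\
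\kappa(x,\theta)&:=\sup\bigl\{\dist((t,y),\Gamma_x):0\le t\le T,\ y\in[x(r),x(u)],\ |r-t|\vee|u-t|<\theta\bigr\}.
\end{align*}
Let $v(x,\delta)$ be the supremum, over $0\le t\le T$ and $t\le u\le t+\delta$, of
\begin{equation}\label{eq:v}
H\bigl(x(t-\delta),x(t),x(t+\delta)\bigr)\vee\Bigl(H\bigl(x(t-\delta),x(t),x(u)\bigr)\wedge H\bigl(x(t-\delta),x(u),x(t)\bigr)\Bigr).
\end{equation}
The first term is a variant of Skorokhod's $M_2$ oscillation function \cite{Sko}. The second is needed only in Section~\ref{sec:mart}.

\begin{lem}\label{lem:M2}
\leavevmode
\begin{enumerate}[(a)]
\item For every $x\in\D$, $\kappa(x,\theta)\to0$ as $\theta\downarrow0$.
\item $x_n\to x$ in $M_2$ if and only if $e(x_n,x)\to0$.
\item If $X^n\Rightarrow X$ on $(\D,M_2)$, then the finite-dimensional distributions converge along a co-countable subset of $[0,T]$ containing $0$ and $T$, Condition {\rm(C2)} holds, and, for all $\eps>0$,
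\[
\limdn\Pro^n\bigl(v(X^n,\delta)>\eps\bigr)=0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $t_k,r_k,u_k\to t$. Along a subsequence, $x(r_k)$ and $x(u_k)$ converge to points of $\{x(t-),x(t)\}$. By (G3), $[x(r_k),x(u_k)]$ then converges to a subset of $\Gamma_x(t)$. The claim follows by compactness of $[0,T]$.

(b) The forward implication is clear. Assume $e(x_n,x)\to0$. The points $(t,x_n(t-))$ also lie within $e(x_n,x)$ of the compact set $\Gamma_x$. Hence
\begin{equation}\label{eq:local}
t_n\to t\quad\Longrightarrow\quad\dist\bigl(x_n(t_n),\Gamma_x(t)\bigr)\vee\dist\bigl(x_n(t_n-),\Gamma_x(t)\bigr)\to0.
\end{equation}
By (G3) and Lemma~\ref{lem:geo}(b), the whole segment $\Gamma_{x_n}(t_n)$ then approaches $\Gamma_x(t)$. Thus $\sup_{p\in\Gamma_{x_n}}\dist(p,\Gamma_x)\to0$.

Since $\Gamma_x$ is compact, it remains to show that $\dist((t,y),\Gamma_{x_n})\to0$ for each fixed $(t,y)\in\Gamma_x$. If $x$ is continuous at $t$, this follows from \eqref{eq:local}. Otherwise $0<t<T$, and we write $\Gamma_x(t)=L\cup R$ with $L:=[x(t-),y]$ and $R:=[y,x(t)]$. Let $\eps>0$. By \eqref{eq:local}, there is $\theta\in(0,\eps)$ such that, for large $n$, $x_n$ stays within $\eps$ of $L\cup R$ on $[t-\theta,t+\theta]\subseteq[0,T]$. Choose continuity points $r<t<u$ of $x$ in this interval with $d(x(r),x(t-))<\eps$ and $d(x(u),x(t))<\eps$.

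For large $n$, we have $\dist(x_n(r-),L)\le\eps$ and $\dist(x_n(u),R)\le\eps$. Let $s$ be the first time in $[r,u]$ with $\dist(x_n(s),R)\le\eps$. Then $\dist(x_n(s-),L)\le\eps$. Lemma~\ref{lem:geo}(a),(b) gives $H(x_n(s-),y,x_n(s))\le2\eps$, so $\dist((t,y),\Gamma_{x_n})\le2\eps$.

(c) By Skorokhod's representation theorem and the reverse Fatou lemma, it suffices to prove the pathwise statements for $x_n\to x$ in $M_2$. By \eqref{eq:local}, $x_n(t)\to x(t)$ at continuity points of $x$. This gives the first claim, since $X$ has at most countably many fixed discontinuities. Condition (C2) follows from \eqref{eq:local} at $t=0$ and $t=T$.

Define $v^*(x,\delta)$ like $v(x,\delta)$, but replace the values at the four times $t-\delta,t,u,t+\delta$ by arbitrary points of the corresponding segments $\Gamma_x(\cdot)$. By \eqref{eq:local} and compactness, $\limsup_nv(x_n,\delta)\le v^*(x,\delta)$. To see that $v^*(x,\delta)\to0$, take $\delta_k\to0$, $t_k\to t$ and $u_k\in[t_k,t_k+\delta_k]$. Along a subsequence, one of three cases holds for all $k$.
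\begin{itemize}
\item If $t_k<t$, the points over $t_k-\delta_k$ and $t_k$ both tend to $x(t-)$.
\item If $t_k>t$, the points over $t_k$, $u_k$ and $t_k+\delta_k$ all tend to $x(t)$.
\item If $t_k=t$, the points over $t-\delta_k$ and $t+\delta_k$ tend to $x(t-)$ and $x(t)$. Along a further subsequence, those over $t$ and $u_k$ converge to points of $[x(t-),x(t)]$.
\end{itemize}
The expression \eqref{eq:v} tends to zero by Lemma~\ref{lem:geo}(a) in the first two cases, and by Lemma~\ref{lem:geo}(b) in the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M2}]
Necessity follows from Lemma~\ref{lem:M2}(c). We prove sufficiency in two steps.

\emph{Step 1: convergence in measure.} This step is standard; compare \cite{CK}. The metric
\[
\ell(x,x'):=\int_{-1}^{T+1}d(x(t),x'(t))\wedge1\diff t
\]
induces a topology on $\D$ that is weaker than $J_1$. Let $\pi=\{0=t_0<\dots<t_m=T\}$ consist of times along which the finite-dimensional distributions converge. Let $x^\pi\in\D$ equal $x(t_i)$ on $[t_{i-1},t_i)$. Then $X^{n,\pi}\Rightarrow X^\pi$ for $\ell$. By Fubini's theorem and dominated convergence,
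\[
\E^n[\ell(X^n,X^{n,\pi})]\to\E[\ell(X,X^\pi)],
\]
and the limit tends to zero with the mesh of $\pi$. By \cite[Thm.~3.2]{Bil}, $X^n\Rightarrow X$ on $(\D,\ell)$. We may therefore realise the processes on one probability space with $\ell(X^n,X)\to0$ almost surely. We shall apply \eqref{S} only to stopping times that are Borel functions of the path of $X^n$, so the relevant probabilities are unchanged.

\emph{Step 2: $e(X^n,X)\to0$ in probability.} Fix $\eps,\eta\in(0,1)$. By Lemma~\ref{lem:cc}(b), there is a compact $K$ as in Theorem~\ref{thm:classical}(i). Cover it by open balls of radius $\eps$ with centres $z_1,\dots,z_M$. By Lemma~\ref{lem:M2}(a), choose $\theta\in(0,1)$ with $\Pro(\kappa(X,2\theta)>\eps)\le\eta$. Define
\[
\tau_{ij}:=\inf\{t\ge i\theta:d(X^n_t,z_j)<\eps\}\wedge T,\qquad0\le i\le T/\theta,\quad1\le j\le M.
\]
Let $N$ be the number of pairs $(i,j)$, and let $0<\delta\le\theta$. Call $h\in(0,\delta)$ \emph{good} for $\tau=\tau_{ij}$ if
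\[
H(X^n_{\tau-h},X^n_\tau,X^n_{\tau+h})\vee d(X^n_{\tau-h},X_{\tau-h})\vee d(X^n_{\tau+h},X_{\tau+h})\le\eps.
\]
The expected Lebesgue measure of the remaining $h\in(0,\delta)$ is at most
\[
\int_0^\delta\Pro\bigl(H(X^n_{\tau-h},X^n_\tau,X^n_{\tau+h})>\eps\bigr)\diff h+\eps^{-1}\E[\ell(X^n,X)].
\]
The upper limit of this expression is at most $\delta\psi(\delta,\eps)$. By Markov's inequality, every $\tau_{ij}$ has a good lag outside an event whose probability has upper limit at most $N\psi(\delta,\eps)$.

Suppose that every $\tau_{ij}$ has a good lag, that $X^n$ stays in $K$, and that $\kappa(X,2\theta)\le\eps$. Given $t\in[0,T]$, put $i:=\lfloor t/\theta\rfloor$ and choose $j$ with $d(X^n_t,z_j)<\eps$. Then $\tau=\tau_{ij}\in[i\theta,t]$ and $d(X^n_t,X^n_\tau)\le2\eps$. For a good $h$, it follows that
\[
\dist\bigl(X^n_t,[X_{\tau-h},X_{\tau+h}]\bigr)\le5\eps,\qquad|\tau\pm h-t|<2\theta.
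\]
Hence $e(X^n,X)\le6\eps$. We have shown that
\[
\limsup_{n\to\infty}\Pro\bigl(e(X^n,X)>6\eps\bigr)\le2\eta+N\psi(\delta,\eps).
\]
Let $\delta\downarrow0$ and then $\eta\downarrow0$ to complete the step. Finally, Lemma~\ref{lem:M2}(b), applied along almost surely convergent subsequences, shows that $X^n\to X$ in probability for $M_2$.
\end{proof}

\section{Applications to Markov-driven processes and martingales}\label{sec:app}

In this section $E$ is a separable real Banach space, and $H$, $v$, $M_1$ and $M_2$ refer to line segments.

\subsection{Additive functionals of Markov processes}

Szymanski and Wunderlich \cite[Thm.~4.1]{SW} give sufficient conditions for $M_1$ tightness of real additive functionals of strong Markov processes. They assume compact containment and a bound on the running extrema of the restarted functional. Corollary~\ref{cor:det} gives conditions of the same shape that are also necessary. They use only the simple Markov property and the law of a single increment.

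Let $\Phi^n$ be an adapted process with values in a measurable space $S^n$; the filtration need not be right-continuous. Assume that there are probability kernels $\mu^n_{t,\delta}$ from $S^n$ to $E$ such that, for deterministic $t\in[0,T]$ and $\delta>0$,
\[
\Pro^n(X^n_{t+\delta}-X^n_t\in\cdot\mid\F^n_t)=\mu^n_{t,\delta}(\Phi^n_t,\cdot).
\]
This covers additive functionals of Markov processes in discrete or continuous time, homogeneous or not. Put
\[
p^n_{\delta,\eps}(t,\phi,z):=\mu^n_{t,\delta}\bigl(\phi,\{y:H(-z,0,y)>\eps\}\bigr).
\]
For $E=\R$, this is the probability of an increment below $-\eps$ if $z>\eps$, the probability of an increment above $\eps$ if $z<-\eps$, and zero otherwise.

\begin{theorem}
The sequence $(X^n)$ is tight on $(\D,M_1)$ if and only if {\rm(C1)} and {\rm(C2)} hold and there are measurable sets $K_{n,\delta,\eps}\subseteq I\times S^n\times E$ such that, for all $\eps>0$,
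\begin{gather*}
\limdn\Pro^n\bigl((t,\Phi^n_t,X^n_t-X^n_s)\notin K_{n,\delta,\eps}\text{ for some }s,t\in I,\ t-\delta\le s\le t\bigr)=0,\\
\limdn\sup_{K_{n,\delta,\eps}}p^n_{\delta,\eps}=0\qquad(\sup\emptyset:=0).
\end{gather*}
\end{theorem}

\begin{proof}
By translation invariance of $H$, almost surely $\Lambda^n_{\delta,\eps}$ is the supremum of $p^n_{\delta,\eps}(t,\Phi^n_t,X^n_t-X^n_s)$ over the pairs $(s,t)$ in the statement. So $m:=\E^n[\Lambda^n_{\delta,\eps}]$ is at most the sum of the displayed probability and the displayed supremum. Conversely, for $K_{n,\delta,\eps}:=\{p^n_{\delta,\eps}\le\sqrt m\}$ both are at most $\sqrt m$, by Markov's inequality. Now apply Corollary~\ref{cor:det}.
\end{proof}

\subsection{Local martingales}\label{sec:mart}

S{\o}jmark and Wunderlich \cite{SoW} showed that, for finite-dimensional local martingales, $M_1$ tightness implies $J_1$ tightness under a localised uniform integrability condition. We prove such an implication starting from the weakest topology $M_2$, and in any separable Banach space. The proof relies on the deterministic backward lag in \eqref{B}, because $M_2$ convergence controls $X^n_{\tau-\delta}$ but not the whole window before $\tau$.

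\begin{theorem}\label{thm:mart}
Let the $X^n$ be local martingales, and put $\zeta^n_c:=\inf\{t\ge0:\|X^n_t\|>c\}\wedge T$. Assume that $(\|X^n_{\zeta^n_c}\|)_{n\ge1}$ is uniformly integrable for every $c>0$. If $X^n\Rightarrow X$ on $(\D,M_2)$, then $X^n\Rightarrow X$ on $(\D,J_1)$. Likewise, $M_2$ tightness implies $J_1$ tightness.
\end{theorem}

\begin{proof}
Assume $M_2$ convergence. Conditions (C1) and (C2) hold by Lemma~\ref{lem:M2}(c). We verify \eqref{B} for trivial segments.

Fix $\eps>0$, $c>1$ and $0<\gamma<1\wedge(\eps/2)$. Let $Y$ be $X^n$ stopped at $\zeta=\zeta^n_c$. It is bounded in norm by $Z_n:=c+\|X^n_\zeta\|$, so it is a martingale. For $\tau\le\sigma\le\tau+\delta$, put
\[
U:=X^n_\tau-X^n_{\tau-\delta},\qquad V:=Y_{\tau+\delta}-Y_\tau,\qquad
A:=\Bigl\{\|U\|>\eps,\ \sup_{t\le\tau}\|X^n_t\|\le c-1\Bigr\}\in\F^n_\tau.
\]
On $A$ we have $\tau\le\zeta$. We claim that
\begin{equation}\label{eq:stopped}
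H(X^n_{\tau-\delta},X^n_\tau,Y_{\tau+\delta})\le\gamma\qquad\text{on }A':=A\cap\{v(X^n,\delta)\le\gamma\}.
\end{equation}
If $\zeta\ge(\tau+\delta)\wedge T$, this follows from the first term in \eqref{eq:v}. Otherwise $Y_{\tau+\delta}=X^n_\zeta$ has norm at least $c$, whereas $[X^n_{\tau-\delta},X^n_\tau]$ lies in the ball of radius $c-1$. Thus $H(X^n_{\tau-\delta},X^n_\zeta,X^n_\tau)\ge1>\gamma$, and \eqref{eq:stopped} follows from the second term in \eqref{eq:v}.

Let $(\xi_k)$ be a norming sequence in the unit ball of $E^*$. Let $\xi$ be its first member with $\xi(U)\ge\|U\|/2$; this choice is $\F^n_\tau$-measurable. On $A'$, \eqref{eq:stopped} provides $\lambda\in[0,1]$ with $\|\lambda V-(1-\lambda)U\|\le\gamma$. Therefore
\[
2\lambda\,\xi(V)\ge(1-\lambda)\|U\|-2\gamma\ge\lambda\|V\|-3\gamma,
\qquad
2\lambda Z_n\ge\lambda\|U+V\|\ge\|U\|-\gamma\ge\eps/2.
\]
It follows that $\|V\|-2\xi(V)\le12\gamma Z_n/\eps$ on $A'$. Everywhere, $\|V\|-2\xi(V)\le6Z_n$. Optional stopping gives $\E^n[\xi(V)\ind_A]=0$, and so
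\begin{equation}\label{eq:V}
\E^n\bigl[\|V\|\ind_A\bigr]\le\frac{12\gamma}{\eps}\,\E^n[Z_n]+6\,\E^n\bigl[Z_n\ind_{\{v(X^n,\delta)>\gamma\}}\bigr].
\end{equation}
Since $Y_\sigma-Y_\tau=\E^n[V\mid\F^n_\sigma]$, the inequalities of Markov and Jensen give
\[
\Pro^n\bigl(\|X^n_\tau-X^n_{\tau-\delta}\|\wedge\|X^n_\sigma-X^n_\tau\|>\eps\bigr)\le\Pro^n\Bigl(\sup_t\|X^n_t\|>c-1\Bigr)+\eps^{-1}\E^n\bigl[\|V\|\ind_A\bigr].
\]
The bound \eqref{eq:V} does not depend on $\tau$ or $\sigma$. Its last term vanishes as $n\to\infty$ and then $\delta\downarrow0$, by Lemma~\ref{lem:M2}(c) and uniform integrability. Next let $\gamma\downarrow0$. Finally let $c\to\infty$, noting that $\sup_t\|X^n_t\|$ is tight because the supremum norm is $M_2$-continuous. This proves \eqref{B} for trivial segments.

By Theorem~\ref{thm:main}, the sequence is $J_1$ tight. Each $J_1$ limit point is also an $M_2$ limit point, and hence has the law of $X$. For the last assertion, apply this to $M_2$-convergent subsequences and use both directions of Prokhorov's theorem.
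\end{proof}

The integrability assumption holds for all continuous local martingales started at $0$. Since the continuous paths form a $J_1$-closed set, such processes cannot converge in $M_2$ to a process with jumps.

\begin{thebibliography}{99}

\bibitem{Aldous} D.~Aldous. Stopping times and tightness. \emph{Ann. Probab.} 6 (1978), 335--340.

\bibitem{AT} F.~Avram and M.~S.~Taqqu. Weak convergence of sums of moving averages in the $\alpha$-stable domain of attraction. \emph{Ann. Probab.} 20 (1992), 483--503.

\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{CK} H.~Cremers and D.~Kadelka. On weak convergence of integral functionals of stochastic processes with applications to processes taking paths in $L^E_p$. \emph{Stochastic Process. Appl.} 21 (1986), 305--317.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

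\bibitem{FS} N.~Freeman and J.~M.~Swart. Skorokhod's topologies on path space. arXiv:2301.05637.

\bibitem{JMM} J.~Jacod, J.~M\'emin and M.~M\'etivier. On tightness and stopping times. \emph{Stochastic Process. Appl.} 14 (1983), 109--146.

\bibitem{Kurtz} T.~G.~Kurtz. Semigroups of conditioned shifts and approximation of Markov processes. \emph{Ann. Probab.} 3 (1975), 618--642.

\bibitem{Ledger} S.~Ledger. Skorokhod's M1 topology for distribution-valued processes. arXiv:1509.02855.

\bibitem{PR} I.~Pavlyukevich and M.~Riedle. Non-standard Skorokhod convergence of L\'evy-driven convolution integrals in Hilbert spaces. arXiv:1311.1342.

\bibitem{Sko} A.~V.~Skorokhod. Limit theorems for stochastic processes. \emph{Theory Probab. Appl.} 1 (1956), 261--290.

\bibitem{SoW} A.~S{\o}jmark and F.~Wunderlich. Weak convergence of stochastic integrals on Skorokhod space in Skorokhod's $J_1$ and $M_1$ topologies. arXiv:2309.12197.

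\bibitem{SW} G.~Szymanski and F.~Wunderlich. An Aldous-type tightness characterisation for the $M_1$ topology: replacing global modulus control by local control at stopping times. arXiv:2610.27900.

\bibitem{Whitt} W.~Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.

\end{thebibliography}

\end{document}
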